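# Optimal excitation transfer times in disordered spin chains with long-range exchange interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast an excitation can cross a disordered dipolar chain of $N$ spins that is controlled only at its ends. For Gaussian energy disorder of any strength, combined with bounded position disorder, the optimal time is $N^{3+o(1)}$ when the disorder is known. It rises to $N^{9/2+o(1)}$ when the energies of the two end spins are unknown. In both cases we give a protocol whose transfer probability tends to one, and prove that no time-dependent end control, however strong, attains a smaller exponent. A fixed adiabatic pulse sequence, which needs no knowledge of the realization, succeeds in time $N^6\ln N$.

## I. Introduction

Arrays of dopants, polar molecules and Rydberg atoms exchange excitations through interactions that decay as $1/r^\nu$, usually with $\nu=3$. Such arrays are often disordered, and often only their ends can be addressed.

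Palaiodimopoulos *et al.* [1] studied this setting numerically. They coupled a sender and a receiver to a mid-band eigenstate, either statically [2] or by stimulated adiabatic passage, for a time proportional to $N$. The adiabatic scheme performed better. Both schemes deteriorate with length, and transfer was expected to be suppressed beyond the localization length.

Among related results, Avellino, Fisher and Bose [3] found an $N^3$ transfer time for free evolution in a clean dipolar chain. Ashhab [4] optimized end controls numerically in disordered nearest-neighbor chains. Jiang and Shi [5], extending Ref. [6], proved spectral localization for $\nu>3/2$ and uniformly distributed energies of any width. To our knowledge, the best time attainable by end control of a disordered long-range chain has not been determined.

Here we find its exponent and show that it depends on what is known about the chain. Section II defines the system and states the result. Section III develops the localization estimates and finds the eigenstates best coupled to both ends. Section IV gives three transfer schemes, Sec. V proves the matching speed limits, and Sec. VI concludes.

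## II. The system

In the single-excitation sector the chain Hamiltonian is

$$H=\sum_{x=1}^N\epsilon_x|x\rangle\langle x|+\sum_{x\ne y}J_{xy}|x\rangle\langle y|,\qquad \frac{c_0}{|x-y|^{\nu}}\le J_{xy}=J_{yx}\le\frac1{|x-y|^{\nu}},\tag{1}$$

with $\nu\ge3$ and $c_0>0$. The $\epsilon_x$ are independent centered Gaussians of variance $\sigma^2>0$, whose density has maximum $\rho_0$. The couplings are arbitrary within these bounds. In suitable units, this covers spins displaced by up to a third of the lattice period, independently of the energies.

A *protocol* of duration $\tau$ adds $V_s(t)+V_r(t)$ to $H$. These are bounded Hermitian operators on $\mathrm{span}\{|s\rangle,|1\rangle\}$ and $\mathrm{span}\{|N\rangle,|r\rangle\}$, where $s$ and $r$ are the sender and receiver. Their strength and time dependence are unrestricted. They include the tunable energies $\epsilon_{s,r}$ and couplings $J_{s,r}$ of Ref. [1]. The initial state is $|s\rangle$, and $P_r=|\langle r|\psi(\tau)\rangle|^2$.

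We write $\mathbb E$ for the disorder average, and "w.h.p." for probability tending to one as $N\to\infty$. Constants $C,c$ depend on $\nu,c_0,\sigma$ and fixed exponents, but not on $N$. Set

$$\zeta=\frac{2\nu^2}{\nu+1},\qquad\lambda_*=N^{-\zeta/2}.$$

For dipolar chains, $\zeta=9/2$.

**Theorem.** Fix $\sigma>0$ and $\delta>0$.

**(A) Known disorder.** For every realization and $0<\kappa\le1/4$, a static protocol gives $P_r\ge1-6\kappa^2$ in time $\tau\le CN^\nu/\kappa^2$. Conversely, w.h.p. all protocols with $\tau\ge1$ satisfy $P_r\le\tau N^{-\nu+\delta}$.

**(B) Unknown end energies.** Consider protocols that may depend on everything except $\epsilon_1$ and $\epsilon_N$. There is one with $\tau\le N^{\zeta+\delta}$ and $\mathbb EP_r\to1$. All those with $\tau\le N^{\zeta-\delta}$ have $\mathbb EP_r\to0$.

**(C) Unknown disorder.** A protocol independent of the realization gives $\mathbb EP_r\to1$ in time $\tau=N^{2\nu}\ln N$.

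In the proofs $\delta$ is small. Since it is arbitrary, a factor $N^{O(\delta)}$ is as good as $N^\delta$.

## III. Localization in the disordered chain

Let $H_\Lambda$ be the restriction of $H$ to a set of sites $\Lambda$, and let $G_\Lambda=(H_\Lambda-z)^{-1}$ with $\operatorname{Im}z\ge0$. We use four standard facts, all valid for arbitrary fixed hopping.

* **F1** [7]. For $0<\theta<1$, the average of $|G_\Lambda(x,y)|^\theta$ over $\epsilon_x,\epsilon_y$ alone is at most $C$.
* **F2** (spectral averaging [8]). Let $(E_k,v_k)$ be the eigenpairs of $H_\Lambda$, and let $F\ge0$ be independent of $\epsilon_y$. The average of $\sum_k|v_k(y)|^2F(E_k)$ over $\epsilon_y$ is at most $\rho_0\int F(E)\,dE$.
* **F3** (Wegner and Minami estimates [9]). The number $n$ of eigenvalues of $H_\Lambda$ in an interval of length $w$ obeys $\mathbb En\le C|\Lambda|w$ and $\mathbb En(n-1)\le C(|\Lambda|w)^2$.
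* **F4** (Boole's identity [8]). The real energies with $|G_\Lambda(y,y;E)|>t$ have Lebesgue measure $2/t$.

Eliminating a set $Q$ gives the effective matrix elements

$$K^Q_{xy}=H_{xy}-\sum_{u,v\in Q}J_{xu}G_Q(u,v)J_{vy},\qquad x,y\notin Q.$$

For $x\neq y$ these are bounded in modulus by

$$X^Q_{xy}=|x-y|^{-\nu}+[G_Q],\qquad [A]:=\sum_{u,v}|x-u|^{-\nu}|A_{uv}|\,|v-y|^{-\nu}.$$

If $Q$ is the interval strictly between $x<y$, then also

$$|K^Q_{x'y'}|\le X^Q_{xy}\qquad\text{for all }x'\le x,\ y'\ge y.\tag{2}$$

### a. Fixed energy

We need quantitative finite-volume bounds for irregular couplings, so we derive them. The argument combines the barrier idea of Refs. [5,6,10] with a fractional-moment bootstrap in the spirit of Ref. [11].

**Lemma 1.** The following hold uniformly in $z,\Lambda,Q$, with $\ell=|x-y|$.

(a) For $1<q<\nu-1$ and $\theta<1$ close enough to one, $\mathbb E|G_\Lambda(x,y)|^\theta\le C(1+\ell)^{-q}$.

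(b) For every $0<\theta<1$ and $M\ge1$,
$$\mathbb P(X^Q_{xy}>M\ell^{-\nu})\le C\big(M^{-\theta}+(M\ell)^{-\theta/2}\big).$$

*Proof.* Choose $\gamma$ with $\gamma\theta>1$, $2\gamma<\nu$ and $(\nu-\gamma)\theta\ge q$. Then $q<\nu\theta-1$. Let $f(\ell)$ be the supremum of $\mathbb E|G_\Lambda(x,y)|^\theta$ over $|x-y|\ge\ell$ and all $N,J,\Lambda,z$. Put $S(\ell)=1+\sum_{k=1}^\ell f(k)\le C\ell$.

For $Q=\Lambda\setminus\{x,y\}$ and $K=K^Q$,

$$G_\Lambda(x,y)=\frac{-K_{xy}}{(K_{xx}-z)(K_{yy}-z)-K_{xy}^2}.$$

Averaging over $\epsilon_x$ and then $\epsilon_y$ bounds its $\theta$-moment by $C|K_{xy}|^\theta$. Together with F1, this gives

$$\mathbb E|G_\Lambda(x,y)|^\theta\le C\,\mathbb EF,\qquad F=\min(1,X^Q_{xy})^\theta.\tag{3}$$

*Step 1: $f(\ell)\to0$.* Fix a large $m$, and place $n\asymp\ell/m$ disjoint blocks of $m$ sites in the middle third between $x$ and $y$. Call a block a barrier if $|\epsilon_u-\operatorname{Re}z|\ge m$ on all its sites. This has probability $p\ge p_m>0$, uniformly in $z$. The number of barriers divided by $np$ has mean one and variance at most $1/(np)$. Hence

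$$\mathbb EF\le\max_B\mathbb E(F\mid B\text{ is a barrier})+(np)^{-1/2}.$$

Given a barrier $B$, let $D=Q\cap B$, and let $Q_-$ and $Q_+$ be the parts of $Q$ on the $x$ and $y$ sides of $B$. We have $\|G_D\|\le2/m$. For $u\in Q_-$ and $v\in Q_+$ at distances $e_u,e_v$ from $B$, it follows that

$$|K^D_{uv}|\le t_m(e_ue_v)^{-\gamma},\qquad t_m=C(m^{2\gamma-\nu}+m^{-1}).$$

For $u_0\in Q_-$ and $v_0\in Q_+$, block inversion gives

$$G_Q(u_0,v_0)=-\sum_{u\in Q_-,\,v\in Q_+}G_{Q_-\cup D}(u_0,u)K^D_{uv}G_Q(v,v_0).$$

These entries contribute at most $t_mZ_-Z_+$ to $X^Q_{xy}$, where $Z_\pm$ are the weighted sums of the two Green functions. By F1, $Z_\pm$ have conditional $\theta$-moments bounded independently of $m$. All other terms of $X^Q_{xy}$ have total conditional $\theta$-moment at most $Cp^{-1}\ell^{1-\nu\theta}$.

Using $\min(1,t)^\theta\le t^{\theta/2}$ and Cauchy–Schwarz, we get $\limsup_\ell f(\ell)\le Ct_m^{\theta/2}$. Now let $m\to\infty$.

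*Step 2: a recursion.* Let $L$ and $R$ be the sites of $Q$ at distance less than $\ell/3$ from $x$ and $y$, respectively, and let $Q_0$ be the rest. Write $G=G_Q$, with blocks $G_{LR}$, $G_{RR}$ and so on. Define

$$\alpha=G_LH_{L,Q\setminus L}=\alpha_0+\alpha_R,\qquad\beta=H_{Q\setminus R,R}G_R=\beta_0+\beta_L,$$

split according to the location of the outer site. The resolvent identity gives

$$G_{LR}=-G_LH_{LR}G_R+\alpha G\beta.\tag{4}$$

It also gives $\alpha_RG\beta=\alpha_R(G_R-G_{RR})$ and $\alpha G\beta_L=(G_L-G_{LL})\beta_L$. Therefore

$$G_{LR}=\alpha_0G\beta_0-\alpha_RG_{RR}-G_{LL}\beta_L+G_LH_{LR}G_R-\alpha_RG\beta_L.\tag{5}$$

Now let $e_u\ge1$ be the distance from $u$ to the other side of the boundary of $\{|u-x|<\ell/3\}$. For $u\in L$ and $u'\in Q\setminus L$ we have $J_{uu'}\le e_u^{\gamma-\nu}e_{u'}^{-\gamma}$. Put

$$U=\sum_{u_0,u\in L}\frac{|G_L(u_0,u)|}{|x-u_0|^{\nu}},\qquad\mathcal A=\sum_{u_0,u\in L}\frac{|G_L(u_0,u)|}{|x-u_0|^{\nu}\,e_u^{\nu-\gamma}},$$

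and let $e',U',\mathcal A'$ be their counterparts for $R$. The pairs $(U,\mathcal A)$ and $(U',\mathcal A')$ are independent. One of $|x-u_0|$, $|u_0-u|$, $e_u$ is at least $\ell/9$, so

$$\mathbb EU^\theta\le CS(\ell),\qquad\mathbb E\mathcal A^\theta\le C\big(f(\ell/9)+S(\ell)\ell^{-q}\big).$$

We estimate the terms of (5) in turn.

* The first obeys $[\alpha_0G\beta_0]\le\mathcal A\mathcal A'\sum_{u,v\in Q_0}(e_ue'_v)^{-\gamma}|G(u,v)|$. Averaging first over $Q_0$ bounds its $\theta$-moment by $C\,\mathbb E\mathcal A^\theta\,\mathbb E\mathcal A'^\theta$.
* The second obeys $[\alpha_RG_{RR}]\le C\ell^{-\nu}U\sum_{u,v\in R}|G(u,v)||v-y|^{-\nu}$. Averaging first over $R$ bounds its $\theta$-moment by $CS(\ell)\ell^{1-\nu\theta}$. The third is symmetric. The fourth is at most $C\ell^{-\nu}UU'$ and obeys the same moment bound.
* The fifth is at most $C\ell^{-2\nu}UU'\sum_{u\in R,v\in L}|G(u,v)|$. By Cauchy–Schwarz its $\theta/2$-moment is at most $CS(\ell)\ell^{1-\nu\theta}$. This suffices because $F$ is truncated.

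The remaining terms of $X^Q_{xy}$ have $\theta$-moment at most $C\ell^{1-\nu\theta}$. Since $S(\ell)/\ell$ is nonincreasing, (3) yields

$$f(\ell)\le Cf(\ell/9)^2+CS(\ell)\ell^{-q}.$$

By Step 1, the first term is at most $9^{-\nu}f(\ell/9)$ beyond some large $\ell_0$. Summing gives $S(\ell)\le S(\ell_0)+(9^{1-\nu}+C\ell_0^{1-q})S(\ell)$, so $S$ is bounded. Induction then gives $f(\ell)\le C\ell^{-q}$, which is (a).

*Step 3: the tail.* By (4), $X^Q_{xy}\le X_1+[\alpha G\beta]$, where $X_1$ collects all other terms. Boundedness of $S$ gives $\mathbb EX_1^\theta\le C\ell^{-\nu\theta}$. Also

$$[\alpha G\beta]\le\mathcal A\mathcal A'\sum_{u,v}(e_ue'_v)^{-\gamma}|G(u,v)|,$$

whose $\theta/2$-moment is at most $C\ell^{-q}$ by Cauchy–Schwarz. Markov's inequality bounds the probability in (b) by $CM^{-\theta}+CM^{-\theta/2}\ell^{\nu/2-q}$. As $\nu\ge3$, taking $q$ near $\nu-1$ and $\theta$ near one proves (b). ∎

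### b. All energies at once

A control can select its frequencies after seeing the disorder, so we also need bounds uniform in energy. Let $I=\{2,\dots,N-1\}$. Call $u\in\mathbb C^N$ a *solution at $z$* if $(Hu)_x=zu_x$ for all $x\in I$. The next proof counts resonant cells, as in multiscale analysis [12].

**Lemma 2.** W.h.p., the following hold for all $z$ with $0\le\operatorname{Im}z\le1$.

(a) Every solution at $z$ satisfies $\|u\|_1\le N^\delta\|u\|_2$.

(b) Some interval $B=\{x+1,\dots,y-1\}\subset I$ has $X^B_{xy}\le N^{-\nu+\delta}$.

*Proof.* First fix $z$. Take nested partitions of $\mathbb Z$ into cells of lengths $\ell_j=\ell_0b^j$, where $\ell_0=\lceil N^\delta\rceil$ and $b=\lceil N^{\delta/8}\rceil$. After $n=O(1/\delta)$ levels, one cell covers the chain.

For a cell $A$ of length $\ell$, let $B$ be its concentric triple, and let $e_v$ be the distance from $v$ to the other side of the boundary of $B$. Call $A$ good if $B\subset I$, $\|G_B\|\le N^3$, and

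$$\Theta_A:=\sum_{x\in A,\,v\in B}|G_B(x,v)|e_v^{-\nu/2}\le\ell^{-1/10}.$$

When $B\subset I$, Lemma 1(a) gives $\mathbb E\Theta_A^\theta\le C\ell(\ell^{-q}+\ell^{-\nu\theta/2})\le C\ell^{-2/5}$ for suitable $q,\theta$. F1 gives $\mathbb P(\|G_B\|>N^3)\le CN^{-1/2}$. So $A$ is bad with probability at most $\ell_0^{-1/4}$ for large $N$. At each level, at most four cells meeting the chain have $B\not\subset I$.

Among any $3k$ cells of one level, $k$ have disjoint triples. A given cell therefore has $3k$ bad children with triples in $I$ with probability at most $(b\ell_0^{-1/4})^k$. For a large constant $k$, this is below any prescribed inverse power of $N$. If no cell has that many, the set $\Sigma$ of sites whose cells are bad at every level has size at most $(3k+4)^n\ell_0$.

A solution obeys $u_B=-G_BH_{B,B^c}u$ whenever $B\subset I$. Hence

$$\sum_{x\in A}|u_x|\le\Theta_A\sum_{v\notin B}e_v^{-\nu/2}|u_v|.$$

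Summing over the good cells of all levels gives

$$\|u\|_1\le|\Sigma|^{1/2}\|u\|_2+Cn\ell_0^{-1/10}\|u\|_1,$$

which proves (a) at this $z$.

For (b), divide $I$ into about $N^{\delta/(2\nu)}$ nearly equal intervals. By Lemma 1(b), each has $X\le CN^{-\nu+\delta/2}$ and $\|G_B\|\le N^3$ with probability at least $1/2$, independently. The probability that all fail is smaller than any power of $N$.

Finally, take a union bound over a grid of spacing $N^{-\nu-10}$ in the region $|\operatorname{Re}z|\le N^{\nu+3}$. If $\|G_B\|\le N^3$ at a grid point, $G_B$ changes by $O(N^{-\nu-4})$ within a grid cell. The estimates thus persist up to constant factors. Outside this region, w.h.p. $\|G_B\|\le2N^{-\nu-3}$ for all $B$, and they hold directly. ∎

### c. Eigenstates coupled to both ends

From now on $(E_k,v_k)$ are the real eigenpairs of $H_I$. Define their couplings to the end spins by

$$a_k=\langle1|H|v_k\rangle,\qquad b_k=\langle N|H|v_k\rangle,\qquad c_k=\min(|a_k|,|b_k|).$$

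**Proposition 3.** W.h.p., $\sum_kc_k^2\le N^\delta\lambda_*^2$ and $\max_kc_k\ge N^{-\delta}\lambda_*$.

The idea is as follows. A state at distance $m$ from the right end has $|b_k|\sim m^{-\nu}$. Among $m$ such states, one lies within $1/m$ of a level localized at the left end, and this raises $|a_k|$ from $N^{-\nu}$ to $mN^{-\nu}$. The two couplings balance at $m=N^{\nu/(\nu+1)}$, where both equal $\lambda_*$.

*Proof of the upper bound.* For $y\in I$, let $X_-=X_{1y}^{\{2,\dots,y-1\}}$ and $X_+=X_{yN}^{\{y+1,\dots,N-1\}}$, set to $\infty$ where a resolvent does not exist. At fixed energy they are independent of each other and of $\epsilon_y$. Eliminating either interval from the eigenvalue equation and using (2) gives

$$c_k\le\|v_k\|_1\min\big(X_-(E_k),X_+(E_k)\big)\quad\text{for every }y.$$

W.h.p. $\|H\|\le\ln N$ and Lemma 2(a) holds. The number of $k$ with $c_k>N^\delta\lambda$ is then at most

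$$n(\lambda)=\sum_{y,k}|v_k(y)|^2\,\mathbf 1\{|E_k|\le\ln N,\ X_-(E_k)>\lambda,\ X_+(E_k)>\lambda\}.$$

By F2 and Lemma 1(b),

$$\mathbb En(\lambda)\le C\ln N\sum_yp(y-1)p(N-y),\qquad p(\ell)=\min\{1,(\ell^\nu\lambda)^{-\theta}+\ell^{-\theta}\}.$$

Let $N^{-\nu}\le\lambda\le N^{1-\nu}$. The factor for the longer distance is at most $C(N^\nu\lambda)^{-\theta}$, and $\sum_{\ell\le N}p(\ell)\le C\lambda^{-1/\nu}$. For $\theta$ near one and large $N$,

$$\mathbb En(\lambda)\le N^\delta(\lambda_*/\lambda)^{1+1/\nu}.$$

Thus w.h.p. $n(N^\delta\lambda_*)<1$, and then

$$\sum_kc_k^2\le N^{2\delta}\Big(N^{1-2\nu}+\int_{N^{-\nu}}^{N^\delta\lambda_*}2\lambda\,n(\lambda)\,d\lambda\Big).$$

The bracket has mean at most $CN^{2\delta}\lambda_*^2$. Markov's inequality completes this part.

*Proof of the lower bound.* Set

$$m=\lfloor N^{\nu/(\nu+1)}\rfloor,\qquad Y=\{N-2m,\dots,N-m-1\},\qquad\eta=N^\delta/m.$$

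For $y\in Y$, put $Q=I\setminus\{2,y\}$, $K=K^Q(E)$ and $D=K_{22}-E$. Call a real energy $E$ *good for $y$* if:

1. $N^{-\delta}\le|x-x'|^\nu|K_{xx'}|\le N^\delta$ for all distinct $x,x'\in\{1,2,y,N\}$;
2. $\|G_Q(E)H_{Qx}\|\le N^\delta$ for $x=2,y$;
3. $N^{-\delta}\eta\le|D|\le N^\delta\eta$.

None of these conditions involves $\epsilon_y$.

Suppose $v_k(y)\ne0$ and $E_k$ is good for $y$. The eigenvalue equation gives $Dv_k(2)+K_{2y}v_k(y)=0$, so $|v_k(2)/v_k(y)|=\lambda_*N^{O(\delta)}$. Condition 2 and normalization then give $|v_k(y)|\ge N^{-\delta}/4$. In each of

$$a_k=K_{12}v_k(2)+K_{1y}v_k(y),\qquad b_k=K_{Ny}v_k(y)+K_{N2}v_k(2),$$

the first term dominates, and $c_k\ge\lambda_*N^{-O(\delta)}$. It remains to find such a pair $(y,k)$.

*Step 1: most energies near a left level are good.* Let $I'=\{2,\dots,\lfloor N/2\rfloor\}$. Draw an eigenvalue $E_0$ of $H_{I'}$ with probability equal to the weight of its eigenvector on site 2. Draw $E$ from the Cauchy law with center $E_0$ and width $\eta$. We claim that $E$ is good for $y$ w.h.p., uniformly in $y$.

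Given all energies except $\epsilon_2$, both $E_0$ and $E$ have densities at most $\rho_0$, by F2. Both are bounded in probability, since $\mathbb EE_0^2\le C$. So any estimate not involving $\epsilon_2$ holds w.h.p. at $E_0$ and at $E$, provided its failure probability integrates to $o(1)$ over bounded energy intervals. Lemma 1 thus gives condition 2 and the upper bounds in condition 1.

For the lower bounds in condition 1, put $\tilde K(z)=|x-x'|^\nu K_{xx'}(z)$. Expand in the hopping and use $(J^n)_{xx'}\le C^n|x-x'|^{-\nu}$. This gives $|\tilde K(i\Omega)|\ge c_0/2$ for a large constant $\Omega$. The function $\tilde K$ is rational with real poles, so the Poisson–Jensen inequality gives

$$\int\ln|\tilde K(E)|\,\frac{\Omega\,dE}{\pi(E^2+\Omega^2)}\ge\ln\frac{c_0}2.$$

The positive part of the logarithm has bounded mean, by Lemma 1(b). The negative part therefore has bounded mean under the same integral. The integrated probability of $|\tilde K|<N^{-\delta}$ is thus $O(1/\ln N)$.

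For condition 3, note that $1/D=G_{I\setminus\{y\}}(2,2;E)$. Given the disorder and $E_0$, the density of $E$ is at most $1/(\pi\eta)$. F4 then gives $\mathbb P(|D|<N^{-\delta}\eta)\le N^{-\delta}$.

To bound $|D|$ from above, let $Q'=I'\setminus\{2\}$, $w=H_{Q'2}$ and $D'(E)=K^{Q'}_{22}(E)-E$. Almost surely $D'(E_0)=0$, so

$$|D'(E)|\le|E-E_0|\big(1+\|G_{Q'}(E)w\|\,\|G_{Q'}(E_0)w\|\big).$$

By Lemma 1(a), $D'(E)/\eta$ is bounded in probability. Moreover,

$$D-D'=-\sum_{u,v\in Q\setminus Q'}K^{Q'}_{2u}G_Q(u,v)K^{Q'}_{v2}$$

does not involve $\epsilon_2$. By (2), Lemma 1(b) and F1, its modulus is w.h.p. at most $N^{3-2\nu}\ll\eta$. This proves the claim.

*Step 2: there are enough levels near $E_0$.* With $z_0=E_0+i\eta$, define

$$Z=\sum_{y\in Y}\eta\operatorname{Im}G_I(y,y;z_0)=\sum_{y\in Y}\sum_k\frac{\eta^2|v_k(y)|^2}{(E_k-E_0)^2+\eta^2}.$$

Since $E_0$ is independent of the energies in $Y$, F2 and Step 1 show that the terms with $E_k$ not good for $y$ have total mean $o(m\eta)$. It suffices to show that $Z/(m\eta)$ is bounded away from zero in probability.

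Condition on $E_0$ in a bounded interval. Place $n\asymp m\eta=N^\delta$ disjoint blocks $B$ of length $\lfloor1/\eta\rfloor$ in $Y$. Let $Z_B$ be the sum of $\eta\operatorname{Im}G_B(y,y;z_0)$ over the middle third of $B$. These variables are independent.

Write $G_B(y,y)=1/(\epsilon_y-\xi)$. Here $\xi$ is independent of $\epsilon_y$, lies in the upper half-plane, and is bounded in probability by F1. The Gaussian density is bounded below on compact sets, so $\mathbb EZ_B\ge c$.

Next, $Z_B\le C\sum_{j\in\mathbb Z}n_j/(1+j^2)$, where $n_j$ counts the eigenvalues of $H_B$ in $E_0+\eta[j,j+1)$. F3 gives $\mathbb EZ_B^2\le C$. By Chebyshev's inequality, $\sum_BZ_B\ge cn/2$ w.h.p.

Finally, let $y$ lie in the middle third of $B$. The resolvent identity, the bound $\|G\|\le1/\eta$ and Lemma 1(a) with $q=3/2$ give

$$\mathbb E|G_I(y,y)-G_B(y,y)|\le\eta^{\theta-2}\sum_{u\in B,\,u'\notin B}J_{uu'}\,\mathbb E|G_B(y,u)|^\theta\le C\eta^{\theta-1/2}\to0.$$

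Hence $Z\ge\sum_BZ_B-o(m\eta)$ in probability. ∎

## IV. Excitation transfer schemes

The first two schemes use only the controls of Ref. [1], with the sender and receiver tuned above the band. Vitanov and Stenholm [13] recommended such tuning for adiabatic passage through several intermediate states. What we add is a gap bound valid for every realization.

Take $\Delta\ge\|H\|$ and $0<\kappa\le1/4$, and set

$$\epsilon_s=\epsilon_r=2\Delta,\qquad J_s=\kappa\Delta\sin\varphi,\qquad J_r=\kappa\Delta\cos\varphi,\qquad0\le\varphi\le\pi/2.$$

By the min–max principle, the three largest eigenvalues of the full Hamiltonian $\mathcal H(\varphi)$ satisfy

$$(2+\kappa)\Delta\ge\omega_1\ge\omega_2\ge2\Delta,\qquad\omega_3\le\Delta.$$

For $2\Delta\le\omega\le(2+\kappa)\Delta$, put $\mathcal R=(\omega-H)^{-1}$. Its diagonal entries lie in $[1/(4\Delta),1/\Delta]$, and $\|\partial_\omega\mathcal R\|\le\Delta^{-2}$. The matrix $\omega-H$ is positive definite with nonpositive off-diagonal entries, so $\mathcal R$ is entrywise nonnegative. Keeping only the direct hop in its expansion gives $\mathcal R_{1N}\ge J_{1N}/(16\Delta^2)$.

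Eliminating the chain gives $\omega_j=\mu_j(\omega_j)$ for $j=1,2$, where $\mu_1\ge\mu_2$ are the eigenvalues of

$$2\Delta+\begin{pmatrix}J_s^2\mathcal R_{11}&J_sJ_r\mathcal R_{1N}\\J_sJ_r\mathcal R_{1N}&J_r^2\mathcal R_{NN}\end{pmatrix}.\tag{6}$$

They are $\kappa^2$-Lipschitz in $\omega$. With $\mathcal R$ evaluated at $\omega_1(\varphi)$, it follows that

$$\omega_1-\omega_2\ge\tfrac12\kappa^2\Delta^2\sqrt{h^2+\mathcal R_{1N}^2\sin^22\varphi},\qquad h=\mathcal R_{11}\sin^2\varphi-\mathcal R_{NN}\cos^2\varphi.$$

In the range $1/8\le\tan^2\varphi\le8$ we have $\sin2\varphi>0.6$. Since $|\omega_1'|\le\kappa\Delta$, there $h'\ge(0.3-\kappa)/\Delta\ge1/(20\Delta)$. Below this range $h\le-1/(9\Delta)$, and above it $h\ge1/(9\Delta)$. So $h$ has a unique zero $\varphi_0$. Using also $J_{1N}\le\Delta$, we obtain

$$\omega_1-\omega_2\ge c\kappa^2\big(\Delta|\varphi-\varphi_0|+J_{1N}\big).\tag{7}$$

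### a. Static couplings

Set $\varphi=\varphi_0$, and let $|\pm\rangle=(|s\rangle\pm|r\rangle)/\sqrt2$. Since $\|\mathcal R\|\le1/\Delta$, the two top eigenvectors $\phi_1,\phi_2$ each have weight at most $\kappa^2$ in the chain.

By (6), the sender and receiver components of $\phi_1$ are equal, so $|\langle+|\phi_1\rangle|^2\ge1-\kappa^2$. Then $|\langle+|\phi_2\rangle|^2\le\kappa^2$, and so $|\langle-|\phi_2\rangle|^2\ge1-2\kappa^2$.

The propagator $\mathcal U$ is a symmetric matrix. Hence

$$\langle r|\mathcal U|s\rangle=\tfrac12\big(\langle+|\mathcal U|+\rangle-\langle-|\mathcal U|-\rangle\big),$$

which is within $3\kappa^2$ of $(e^{-i\omega_1\tau}-e^{-i\omega_2\tau})/2$. At $\tau=\pi/(\omega_1-\omega_2)\le C/(\kappa^2J_{1N})$ we get $P_r\ge1-6\kappa^2$. This proves the first half of (A).

### b. Adiabatic couplings

Take $\kappa=1/4$ and the counterintuitive sequence $\varphi=\pi t/(2\tau)$. The eigenvector $\phi_2$ starts at $|s\rangle$ and ends at $|r\rangle$. Its gap is $g\ge\min(\omega_1-\omega_2,\Delta)$. The adiabatic theorem of Ref. [14, Theorem 3] gives

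$$\sqrt{1-P_r}\le\frac C\tau\left[\sum_{\varphi=0,\pi/2}\frac{\|\mathcal H'\|}{g^2}+\int_0^{\pi/2}\Big(\frac{\|\mathcal H''\|}{g^2}+\frac{\|\mathcal H'\|^2}{g^3}\Big)d\varphi\right].$$

By (7), the right side is at most $C\Delta/(\tau J_{1N}^2)$. The fixed choice $\Delta=C\sqrt{\ln N}$ exceeds $\|H\|$ w.h.p. Taking $\tau=N^{2\nu}\ln N$ proves (C).

### c. Relay through one eigenstate

Now suppose that only $\epsilon_1$ and $\epsilon_N$ are unknown. We use weak resonant coupling, as in Ref. [2], to the state found in Proposition 3. W.h.p. there is a $k$ with $c_k\ge\lambda_*N^{-\delta}$. By F3 and a union bound over $[-\ln N,\ln N]$, w.h.p. all level spacings of $H_I$ exceed $N^{-2-\delta}$.

Put $\mu=\lambda_*N^{-2\delta}$ and $|s'\rangle=\sqrt{1-\mu^2}\,|s\rangle+\mu|1\rangle$. Let $|s_\perp\rangle$ be the orthogonal combination of $|s\rangle$ and $|1\rangle$. Define

$$w=\sum_ja_jv_j,\qquad\chi=\sum_{j\ne k}\frac{a_jv_j}{E_j-E_k},\qquad\|\chi\|\le CN^{2+\delta}.$$

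Apply the controls

$$V_s=\Omega|s_\perp\rangle\langle s_\perp|+\big(E_k+\mu^2\langle w|\chi\rangle\big)|s'\rangle\langle s'|,\qquad V_r=\Omega|N\rangle\langle N|.$$

As $\Omega\to\infty$ at fixed $N$ and duration, $|s_\perp\rangle$ and $|N\rangle$ decouple. The convergence is uniform for $|\epsilon_1|,|\epsilon_N|\le\ln N$, so a finite $\Omega$ independent of these two energies makes the error $o(1)$.

The remaining Hamiltonian $H_{\rm eff}$ couples $s'$ to the interior through $\mu w$. With $\tilde s=s'-\mu\chi$, substitution gives

$$(H_{\rm eff}-E_k)\tilde s=\mu a_kv_k+\mu^2\epsilon_1s',\qquad(H_{\rm eff}-E_k)v_k=\mu a_k\tilde s+\mu^2a_k\chi.$$

By Duhamel's formula, a pulse of length $\pi/(2\mu|a_k|)$ takes $|s\rangle$ to $v_k$, up to a phase, with error

$$O\big(\mu+\mu\|\chi\|+\mu|\epsilon_1|/|a_k|\big).$$

This is $o(1)$, because $\lambda_*\le N^{-9/4}$ and $\mu/|a_k|\le N^{-\delta}$.

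The mirror pulse takes $|r\rangle$ to $v_k$. Its propagator is symmetric, so it also takes $v_k$ to $|r\rangle$. The two pulses together last at most $\pi N^{\zeta+3\delta}$. This proves the first half of (B).

## V. Transfer probability under arbitrary controls

### a. Known disorder

Switch the controls off after time $\tau\ge1$. Let $u(z)$ be the chain part of $\int_0^\infty e^{izt}\psi(t)\,dt$, with $z=E+i/\tau$. The interior is uncontrolled and initially empty, so $u(z)$ is a solution at $z$, whatever the protocol. Define the current across a cut by

$$j_p(z)=2\operatorname{Im}\sum_{x\le p<y}\bar u_yJ_{yx}u_x.$$

The population $n(t)=|\psi_N|^2+|\psi_r|^2$ starts at zero and is at least $P_r$ for $t\ge\tau$. Its derivative $\dot n=2\operatorname{Im}\sum_{x<N}\bar\psi_NJ_{Nx}\psi_x$ contains no control term. Plancherel's identity gives

$$e^{-2}P_r\le\frac2\tau\int_0^\infty e^{-2t/\tau}n\,dt=\int_0^\infty e^{-2t/\tau}\dot n\,dt=\frac1{2\pi}\int j_{N-1}\,dE.\tag{8}$$

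The equation for $u$ implies $j_p-j_{N-1}=(2/\tau)\sum_{p<y<N}|u_y|^2\ge0$. We may therefore move the cut separately at each energy.

Take the interval $B=\{x+1,\dots,y-1\}$ of Lemma 2(b), and let $L$ and $R$ be all the sites to its left and right. Eliminating $B$ gives

$$j_{y-1}=2\operatorname{Im}\langle u_R|K^B|u_L\rangle-2\operatorname{Im}\langle H_{BR}u_R|G_B|H_{BR}u_R\rangle.$$

The last term is nonpositive because $\operatorname{Im}G_B\ge0$. By (2) and Lemma 2,

$$j_{N-1}\le2X^B_{xy}\|u_L\|_1\|u_R\|_1\le N^{-\nu+3\delta}\|u\|_2^2.$$

Since $\|\psi(t)\|=1$, we have $(2\pi)^{-1}\int\|u\|_2^2\,dE\le\tau/2$. Equation (8) now gives $P_r\le C\tau N^{-\nu+3\delta}$. The event in Lemma 2 does not depend on the protocol, so this completes (A). ∎

### b. Unknown end energies

The following bound has the form of Fermi's golden rule, but holds to all orders in the couplings.

**Proposition 4.** Fix the couplings and interior energies, and set $\Gamma=J_{1N}^2+\sum_kc_k^2$. Every protocol independent of $\epsilon_1,\epsilon_N$ satisfies

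$$\mathbb E_{\epsilon_1,\epsilon_N}P_r\le C(1+\rho_0)\,\Gamma\tau\ln^2(2+\tau),\tag{9}$$

where $C$ is an absolute constant.

*Proof. Step 1: time-dependent spectral averaging.* Let $\mathcal U_\epsilon$ be the propagator of $\mathcal K(t)+\epsilon|1\rangle\langle1|$. Assume that the Hermitian $\mathcal K(t)$ and a function $h\in L^2[0,\tau]$ do not depend on $\epsilon$. We claim that

$$\int_{\mathbb R}d\epsilon\,\Big\|\int_0^\tau h(t)\,\mathcal U_\epsilon(t)^\dagger|1\rangle\,dt\Big\|^2\le2\pi\|h\|_{L^2}^2.\tag{10}$$

This is a relative of Kato smoothness [15], and we prove it by Lloyd's Cauchy averaging [16]. The squared norm equals

$$2\operatorname{Re}\iint_{t>t'}\bar h(t)h(t')\langle1|\mathcal U_\epsilon(t,t')|1\rangle\,dt\,dt'.$$

For $t>t'$, the propagator is analytic and bounded in $\operatorname{Im}\epsilon\le0$. Averaging over a centered Cauchy law of width $\Omega$ therefore replaces $\epsilon$ by $-i\Omega$. The average is $T=2\operatorname{Re}\int\bar h\phi_1\,dt$, where $\phi_1=\langle1|\phi\rangle$ and

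$$\dot\phi=-i\mathcal K\phi+(h-\Omega\phi_1)|1\rangle,\qquad\phi(0)=0.$$

Differentiating $\|\phi\|^2$ gives $T=\|\phi(\tau)\|^2+2\Omega\|\phi_1\|_{L^2}^2$. Also $T\le2\|h\|_{L^2}\|\phi_1\|_{L^2}$. Together these give $T\le2\|h\|_{L^2}^2/\Omega$. Multiplying by $\pi\Omega$ and letting $\Omega\to\infty$ proves (10).

*Step 2: first order.* Let the left space be spanned by $|s\rangle$, $|1\rangle$ and the $v_k$ with $|a_k|\ge|b_k|$. The right space is its orthogonal complement. The two are coupled only by

$$W=|1\rangle\langle w_R|+|N\rangle\langle w_L|+\text{H.c.},$$

where

$$w_R=J_{1N}|N\rangle+\sum_{\rm right}a_kv_k,\qquad w_L=\sum_{\rm left}b_kv_k.$$

Thus $\|w_L\|^2+\|w_R\|^2=\Gamma$ and $\|W\|^2\le2\Gamma$.

Without $W$ the propagator is $\mathcal U_0=\mathcal U_L\oplus\mathcal U_R$. Here $\mathcal U_R$ is independent of $\epsilon_1$, and $\mathcal U_L$ is independent of $\epsilon_N$. For a time interval $A$, put $\mathcal Y_A=\int_A\mathcal U_0^\dagger W\mathcal U_0\,dt$.

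Apply (10) to each column of $\int_A\mathcal U_L^\dagger|1\rangle\langle w_R|\mathcal U_R\,dt$. Its mean squared Hilbert–Schmidt norm is at most $2\pi\rho_0\|w_R\|^2|A|$. The other term is treated in the same way with $\epsilon_N$. Hence

$$\mathbb E\|\mathcal Y_A\|^2\le4\pi\rho_0\Gamma|A|.\tag{11}$$

*Step 3: all orders.* We control the propagator by its first-order term on subintervals; a related strategy appears in Ref. [17]. Let $\mathcal V_A$ be the interaction-picture propagator over $A$, and put $\mathcal D_A=\mathcal V_A-1+i\mathcal Y_A$. If $A_1,A_2$ are the earlier and later halves of $A$, then

$$\mathcal D_A=\mathcal D_{A_1}+\mathcal D_{A_2}+(\mathcal V_{A_2}-1)(\mathcal V_{A_1}-1).\tag{12}$$

Bisect $[0,\tau]$ through $n=O(\ln(2+\tau))$ levels, until the intervals have length at most one. Unitarity gives $\|\mathcal D_A\|\le\|W\|^2|A|^2/2$. The sum of $\|\mathcal D_A\|$ over the last level is therefore at most $\Gamma\tau$.

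Let $s_j$ and $y_j$ be the sums of $\|\mathcal V_A-1\|^2$ and $\|\mathcal Y_A\|^2$ over level $j$. Put $\Sigma_j=2\Gamma\tau+\sum_{i=j}^ns_i$. Iterating (12) bounds the sum of $\|\mathcal D_A\|$ over level $j$ by $\Sigma_{j+1}/2$. Consequently

$$s_j\le2y_j+\tfrac12\Sigma_{j+1}^2.$$

Set $d=2\Gamma\tau+2\sum_jy_j$. If $2(n+1)d\le1$, downward induction on $j$ gives $\Sigma_j\le d+2(n+1)d^2\le2d$. Since $\mathcal U_0|s\rangle$ stays in the left space, $P_r\le s_0\le2d$. If instead $2(n+1)d>1$, we use $P_r\le1$. In both cases $P_r\le2(n+1)d$. Averaging with (11) proves (9). ∎

By Proposition 3, w.h.p. $\Gamma\le N^{-\zeta+\delta/2}$, and this event depends only on the interior energies. Equation (9) then gives $\mathbb EP_r\to0$ for $\tau\le N^{\zeta-\delta}$. This completes (B) and the proof of the theorem. ∎

## VI. Conclusions

A disordered dipolar chain can transfer an excitation almost perfectly over any length. The optimal time is $N^{3+o(1)}$ with full calibration, and $N^{9/2+o(1)}$ if the two end energies are unknown. The second exponent comes from rare eigenstates, about $N^{3/4}$ sites from one end, that are nearly resonant with a state at the other end. Every protocol of duration $O(N)$, including both schemes of Ref. [1], has $P_r\le N^{-2+\delta}$ w.h.p.

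These results are asymptotic at fixed $\sigma>0$ and concern a single excitation. Purely positional disorder and untruncated Gaussian displacements are not covered by the speed limits or the relay. The estimates of Secs. IVa and IVb, expressed through $\Delta$ and $J_{1N}$, need only positive couplings and do apply there. The relay also uses strong control of the end spins themselves.

When the entire realization is unknown, the theorem places the optimal dipolar exponent between $9/2$ and $6$. We have not determined its exact value.
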